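\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}

\newcommand{\PSG}{\mathrm{PSG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{Growing paths in fully directed hypergraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tournament chooses one ordering of each pair of vertices. More generally, an \emph{$(r,k)$-tournament} chooses $k$ orderings of each $r$-set of vertices as its edges. Devine and Milans expressed the least $k$ that forces arbitrarily long tight paths in large $(r,k)$-tournaments in terms of the cycle transversal number of the \emph{pattern-shift graph}. They deduced that this threshold is at least $\bigl(1-\frac1r-O(\frac{\log r}{r^2\log\log r})\bigr)r!$ and at most $\bigl(1-\frac1r-\frac{\varphi(r)-1}{r!}\bigr)r!$, where $\varphi$ is Euler's function.

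We give a short proof of their theorem. We assign random scores to short patterns, and our transversal consists of the permutations that begin with their highest-scoring interval. We also show that an explicit choice of scores improves the lower bound to $\bigl(1-\frac1r-O(2^{-r^{1/6}})\bigr)r!$.
\end{abstract}

\section{Introduction}

An \emph{$r$-digraph} is a hypergraph whose edges are ordered lists of $r$ distinct vertices. It is an \emph{$(r,k)$-tournament} if each $r$-set of vertices has exactly $k$ orderings that are edges. A \emph{$t$-interval} of a list consists of $t$ consecutive entries; the first of these intervals is the \emph{$t$-prefix} and the last is the \emph{$t$-suffix}. A \emph{(tight) path} is a list of distinct vertices all of whose $r$-intervals are edges.

Following Devine and Milans~\cite{DM}, we write $f(n,r,k)$ for the largest number of vertices in a path that is guaranteed in an $n$-vertex $(r,k)$-tournament. For example, R\'edei's Theorem~\cite{Redei} gives $f(n,2,1)=n$. The \emph{growing path threshold} is the least $k$ for which $f(n,r,k)\to\infty$ as $n\to\infty$.

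The \emph{pattern} of a list of $t$ distinct numbers is the permutation of $[t]$ whose entries are in the same relative order, and two lists \emph{match} if their patterns are equal. The \emph{pattern-shift graph} $\PSG_r$ has the permutations of $[r]$ as vertices, and $uv$ is a directed edge when the $(r-1)$-suffix of $u$ matches the $(r-1)$-prefix of $v$. Loops count as cycles. The edges from $(u_1,\ldots,u_r)$ to $(u_2,\ldots,u_r,u_1)$ form $(r-1)!$ disjoint cycles, called \emph{shift cycles}. A \emph{cycle transversal} of a digraph $G$ is a set of vertices meeting every cycle. Let $\tau(G)$ be the least size of a cycle transversal, and let $a(G)=|V(G)|-\tau(G)$, which is the greatest size of a set inducing an acyclic subgraph.

The main result of~\cite{DM} is that the growing path threshold equals $1+a(\PSG_r)$ and that, for $r\ge3$,
\begin{equation}\label{eq:main}
\left(1-\frac1r-O\left(\frac{\log r}{r^2\log\log r}\right)\right)r!
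~\le~ 1+a(\PSG_r) ~\le~
\left(1-\frac1r-\frac{\varphi(r)-1}{r!}\right)r!,
\end{equation}
where $\varphi(r)$ counts the elements of $[r]$ that are coprime to $r$. The difficult part is the first inequality, which requires a small cycle transversal. For de Bruijn graphs, the corresponding problem was solved exactly by Mykkeltveit~\cite{Myk}; see also~\cite{CHP}. For $\PSG_r$, Devine and Milans follow the two largest entries of a permutation and compare the patterns of the short intervals after them. Their transversal is a union of three sets, and it is verified by tracking a potential function through four subcases.

In Section~\ref{sec:threshold}, we prove the whole of this result, assuming only Ramsey's Theorem. We keep the idea of comparing short patterns, but we compare all the intervals of a given size and ignore where the large entries are. The transversal is then defined by one condition, and it meets each cycle by an extremal choice (Lemma~\ref{lem:score}). Its size is a first moment calculation (Theorem~\ref{thm:upper}). The other two steps are condensed from~\cite{DM}. The reduction to $\PSG_r$ is their Ramsey argument. The second inequality in~\eqref{eq:main} uses their family of cycles, with one observation replacing three lemmas on chords. We do not revisit their separate computations for $r\le5$.

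In Section~\ref{sec:explicit}, which is not needed for~\eqref{eq:main}, we apply Lemma~\ref{lem:score} a second time and obtain an error term smaller than every power of $1/r$. Figure~\ref{fig:summary} collects the bounds.

\begin{figure}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Bound on $\tau(\PSG_r)/r!-1/r$ & First obtained in & Proof here\\
\hline
at least $\varphi(r)/r!$ & \cite{DM} & Theorem~\ref{thm:lower}\\
at most $O\bigl(\frac{\log r}{r^2\log\log r}\bigr)$ & \cite{DM} & Theorem~\ref{thm:upper}\\
at most $O\bigl(2^{-r^{1/6}}\bigr)$ & this paper & Theorem~\ref{thm:explicit}
\end{tabular}
\end{center}
\caption{Bounds on the cycle transversal number of $\PSG_r$.}\label{fig:summary}
\end{figure}

Our construction is borrowed from string sampling. Selecting the extreme short subword of a window under a random order is the \emph{minimizer} method of Schleimer, Wilkerson, and Aiken~\cite{SWA} and Roberts et al.~\cite{Roberts}. Our transversal is the analogue for patterns of Edgar's \emph{open syncmers}~\cite{Edgar}, and our count follows the usual analysis of random minimizers, in which one shows that repeated subwords are rare~\cite{SWA,ZKM,GS}. The probability that two overlapping intervals of a random permutation match was studied by Allen et al.~\cite{Allen}; we need only a crude estimate, which we prove. The scores in Section~\ref{sec:explicit} are modeled on \emph{non-overlapping patterns}~\cite{Bona} and on the synchronizing prefixes of Gilbert~\cite{Gilbert}.

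\section{Growing Path Threshold}\label{sec:threshold}

\subsection{Reduction to the Pattern-Shift Graph}

We begin with the exact description of the threshold.

\begin{thm}[\cite{DM}]\label{thm:reduction}
Let $r\ge1$. If $k\le a(\PSG_r)$, then $f(n,r,k)\le k+r-1$ for all $n$. If $k>a(\PSG_r)$, then $f(n,r,k)\to\infty$ as $n\to\infty$.
\end{thm}

\begin{proof}
For $A\subseteq V(\PSG_r)$, let $T_n(A)$ be the $(r,|A|)$-tournament on $[n]$ whose edges are the lists with pattern in $A$. The patterns of the successive edges of a path in $T_n(A)$ form a walk in $\PSG_r[A]$. If $k\le a(\PSG_r)$, take an acyclic set $A$ of size $k$. No such walk repeats a vertex, so paths in $T_n(A)$ have at most $k$ edges.

Now let $k>a(\PSG_r)$ and fix $m\ge r$. In an $(r,k)$-tournament on $[n]$, color each $r$-set by the set of patterns of its edges. Ramsey's Theorem~\cite{Ramsey} states that, for $n$ large in terms of $r$, $m$, and the number of colors, some $m$-set has all its $r$-subsets of one color. This gives a copy of $T_m(A)$ with $|A|=k$. Since $\PSG_r[A]$ has a cycle, it has a walk $w_1\ldots w_{m-r+1}$. Starting with the list $w_1$, append distinct real numbers one at a time so that the $j$th $r$-interval has pattern $w_j$. This is possible at each step, because the last $r-1$ numbers already match the $(r-1)$-prefix of the next vertex of the walk. The pattern of the final list is an $m$-vertex path in $T_m(A)$.
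\end{proof}

\subsection{Small Transversals}

Let $1\le t\le r$. A \emph{scoring} $h$ assigns an integer to each permutation of $[t]$, and the \emph{score} of a list of $t$ distinct numbers is the value of $h$ on its pattern. Define
\[
S_h=\{u\in V(\PSG_r)\colon \text{no $t$-interval of $u$ has a higher score than the $t$-prefix of $u$}\}.
\]

\begin{lem}\label{lem:score}
For every scoring $h$, the set $S_h$ is a cycle transversal of $\PSG_r$.
\end{lem}

\begin{proof}
Given a cycle $C$, choose $u\in V(C)$ whose $t$-prefix has the highest score. Along an edge of $\PSG_r$, each $t$-interval other than the prefix moves one position to the left and keeps its pattern. So every $t$-interval of $u$ matches the $t$-prefix of some vertex of $C$, and therefore $u\in S_h$.
\end{proof}

It remains to make $S_h$ small, and random scores do this. We use the fact that, in a uniformly random permutation, the patterns on disjoint sets of positions are uniform and independent.

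\begin{thm}\label{thm:upper}
If $2\le 2s\le r$, then
\[
\frac{\tau(\PSG_r)}{r!}\le\frac1{r-2s+1}+\frac{r^2}{s!}.
\]
In particular, $\tau(\PSG_r)\le\bigl(\frac1r+O(\frac{\log r}{r^2\log\log r})\bigr)r!$.
\end{thm}

\begin{proof}
Let $t=2s$, and let $h$ assign the scores $1,\ldots,t!$ bijectively and uniformly at random. If the $r-t+1$ intervals of size $t$ in a permutation $u$ have distinct patterns, then each is equally likely to score highest, and so $\Pr(u\in S_h)=1/(r-t+1)$.

We claim that two given $t$-intervals, starting $d\ge1$ positions apart, match in at most a $1/s!$ fraction of all permutations. Cut the positions of the earlier interval into consecutive pieces of size $d$, the last possibly shorter. The odd-numbered pieces contain at least $s$ positions; let $I$ consist of $s$ of them. The sets $I$ and $I+d$ are disjoint, so their entries match with probability $1/s!$. These entries match whenever the two intervals do, which proves the claim.

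There are fewer than $r^2$ pairs of intervals, so $\E|S_h|/r!\le 1/(r-t+1)+r^2/s!$, and the first bound follows from Lemma~\ref{lem:score}. For the second, let $r$ be large and take the least $s$ with $s!\ge r^4$. Then $s=O(\log r/\log\log r)$, and the first bound is $1/r+O(s/r^2)$.
\end{proof}

\subsection{Disjoint Cycles}

For the lower bound on $\tau(\PSG_r)$, we cut some shift cycles in two by exchanging the successors of two vertices, as is customary for shift registers~\cite{Golomb}.

\begin{thm}[\cite{DM}]\label{thm:lower}
If $r\ge2$, then $\tau(\PSG_r)\ge(r-1)!+\varphi(r)$.
\end{thm}

\begin{proof}
The $(r-1)!$ shift cycles are disjoint, so it is enough to split $\varphi(r)$ of them. Let $d\in[r]$ be coprime to $r$. For $b\in[r]$, let $u^b=(b,b+d,\ldots,b+(r-1)d)$, with entries reduced modulo $r$ into $[r]$. These $r$ permutations form a shift cycle $C_d$. Consecutive entries differ by $d$ modulo $r$, so different values of $d$ give different cycles.

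The $(r-1)$-suffix of $u^r$ has entries in $[r-1]$, and adding $1$ to each gives the $(r-1)$-suffix of $u^1$. Hence $u^r$ and $u^1$ have the same outneighbors. Exchanging their successors on $C_d$ splits $C_d$ into two disjoint cycles.
\end{proof}

This completes the proof of the theorem of Devine and Milans.

\begin{cor}\label{cor:main}
The growing path threshold equals $1+a(\PSG_r)$, and it satisfies~\eqref{eq:main} for $r\ge3$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:reduction}, the threshold is $1+a(\PSG_r)=r!+1-\tau(\PSG_r)$. Apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
\end{proof}

\section{Explicit Scores}\label{sec:explicit}

Theorem~\ref{thm:upper} gives about $1/(r-t+1)$ instead of $1/r$ because the prefix does not compete with the $t-1$ intervals that wrap around the end of the permutation. Each of these overlaps the prefix. We can therefore remove the loss by giving positive scores only to patterns that rarely overlap one another.

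For $t\ge5$, a \emph{marker} is a list whose pattern has the form
\[
(t-1,\ t-2,\ *,\ \ldots,\ *,\ t,\ 1).
\]
The $t-4$ entries in the starred positions are its \emph{middle} entries. A list with a uniformly random pattern is a marker with probability at least $t^{-4}$.

\begin{lem}\label{lem:overlap}
Let $x$ and $y$ be markers such that the $j$-suffix of $x$ equals the $j$-prefix of $y$, where $1\le j<t$. Then $j\le2$, and every middle entry of $x$ exceeds every middle entry of $y$.
\end{lem}

\begin{proof}
Suppose $j\ge3$. The largest entry of $x$ is $x_{t-1}=y_{j-1}$, and $y_1$ is another entry of $x$, so $y_{j-1}>y_1$. But the only entry of $y$ above $y_1$ is $y_{t-1}$, contradicting $j<t$. Hence $j\le2$. Now $x_t$, the smallest entry of $x$, is $y_1$ or $y_2$, and both of these exceed the middle entries of $y$.
\end{proof}

\begin{thm}\label{thm:explicit}
We have $\tau(\PSG_r)\le\bigl(\frac1r+O(2^{-r^{1/6}})\bigr)r!$. Consequently, the growing path threshold is $\bigl(1-\frac1r-O(2^{-r^{1/6}})\bigr)r!$.
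\end{thm}

\begin{proof}
We may assume $r\ge5^6$. Let $t=\floor{r^{1/6}}$, so that $t\ge5$ and $2t\le r$. Let $h$ give distinct positive scores to the marker patterns and score $0$ to all other patterns. Choose $u\in V(\PSG_r)$ uniformly at random, and for $i\in[r]$ let $J_i=(u_i,\ldots,u_{i+t-1})$, with subscripts modulo $r$. We bound the probabilities of three events.

\begin{enumerate}
\item[(a)] \emph{No $t$-interval of $u$ is a marker.} Since $u$ has $\floor{r/t}\ge t^5$ disjoint $t$-intervals, this has probability at most $(1-t^{-4})^{t^5}\le e^{-t}$.

\item[(b)] \emph{The list $J_1$ and some other $J_i$ that overlaps it are both markers.} Since $2t\le r$, the overlap is a suffix of one list and a prefix of the other. By Lemma~\ref{lem:overlap}, it has size $1$ or $2$, which leaves four choices for $i$. For each choice, the entries in $t-4$ specified positions must all exceed those in $t-4$ other specified positions. So this event has probability at most $4/\binom{2t-8}{t-4}\le2^{6-t}$.

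\item[(c)] \emph{The list $J_1$ matches some $J_i$ that is disjoint from it.} This has probability at most $r/t!$, which is less than $(t+1)^6/t!$.
\end{enumerate}
Each of these probabilities is $O(2^{-t})$.

Suppose that $u\in S_h$ and none of the three events occurs. Since (a) fails and $u\in S_h$, the prefix $J_1$ is a marker. Since (b) fails, every other $J_i$ that overlaps $J_1$ has score $0$. The remaining $J_i$ do not wrap around, so they are $t$-intervals of $u$ and score at most as much as $J_1$; since (c) fails, they score strictly less. Thus $J_1$ is the unique highest-scoring list among $J_1,\ldots,J_r$. At most one vertex of each shift cycle has this property. Therefore $|S_h|\le(r-1)!+O(2^{-t})r!$, and Lemma~\ref{lem:score} gives the bound on $\tau(\PSG_r)$. The statement about the threshold follows from Theorems~\ref{thm:reduction} and~\ref{thm:lower}.
\end{proof}

\section{Conclusions}

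Every cycle transversal of $\PSG_r$ needs a vertex from each shift cycle. The number of additional vertices needed is now known to satisfy
\[
\varphi(r)\le\tau(\PSG_r)-(r-1)!\le O\bigl(2^{-r^{1/6}}\bigr)r!.
\]
Devine and Milans~\cite{DM} found that this number is $2$, $4$, and $12$ for $r=3$, $4$, and $5$, respectively. Its order of growth remains open, and we have not tried to optimize the exponent $1/6$.

\begin{ques}
Is there a constant $c<1$ such that $\tau(\PSG_r)-(r-1)!\le c^r\,r!$ for all large $r$?
\end{ques}

\section{AI Declaration}

The arguments and text of this article were produced by Claude, an AI system. Ideas taken from earlier work are credited in the introduction and where they are used.

\end{document}
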